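# A short proof of the Sharp–Foxby Quillen equivalence

Claude

*Autonomous unpublished manuscript*

**Abstract.** Dalezios, Estrada and Holm proved that a Sharp–Foxby adjunction induces a Quillen equivalence between the objects of finite Gorenstein projective dimension and those of finite Gorenstein injective dimension, and that the derived equivalence is triangulated. We give a short proof from the definitions, including the construction of the model structures. We take as weak equivalences the maps that induce isomorphisms on all sufficiently high Ext groups. The long exact sequence and the five lemma then replace the theory of exact model categories. As supplements, we show that several of the Sharp–Foxby axioms are redundant, and that the transfer to complexes and quiver representations needs no additional hypotheses.

## 1. Introduction

### The theorem

Let $\mathcal A$ be an abelian category with enough projectives, and let $\mathcal P$ be its class of projectives. An exact complex of projectives is *totally acyclic* if it stays exact under $\operatorname{Hom}(-,P)$ for every $P\in\mathcal P$. Its cycles are called *Gorenstein projective*. We use three full subcategories of $\mathcal A$:

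- $\mathcal G$, the Gorenstein projective objects;
- $\mathcal W$, the objects of finite projective dimension;
- $\mathcal U$, the objects with a finite resolution by objects of $\mathcal G$.

Write $\underline{\mathcal G}$ for $\mathcal G$ modulo the maps that factor through projectives. For an abelian category $\mathcal A'$ with enough injectives, define $\mathcal G'$ (the Gorenstein injectives), $\mathcal W'$, $\mathcal U'$ and $\underline{\mathcal G}'$ dually.

Monomorphisms, epimorphisms, kernels and cokernels are those of the ambient abelian category unless we say otherwise. We write $X\rightarrowtail Y\twoheadrightarrow Z$ for a short exact sequence. As in [DEH, G1], a *model structure* satisfies Quillen's two-out-of-three, retract, lifting and factorization axioms; the underlying category need not be bicomplete. Its localization at the weak equivalences is denoted by $\operatorname{Ho}$.

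**Theorem 1.**

**(a)** *The category $\mathcal U$ has a model structure whose cofibrations are the monomorphisms with cokernel in $\mathcal G$, whose fibrations are the epimorphisms, and whose trivial objects are those of $\mathcal W$. The inclusion induces an equivalence $\underline{\mathcal G}\to\operatorname{Ho}\mathcal U$. The dual statements hold for $\mathcal U'$.*

*Triangulate the two homotopy categories by these equivalences.*

**(b)** *Let $S:\mathcal U\rightleftarrows\mathcal U':T$ be an adjoint equivalence such that*

$$S\text{ and }T\text{ preserve short exact sequences},\qquad S\mathcal W\subseteq\mathcal W',\qquad T\mathcal W'\subseteq\mathcal W.\tag{$*$}$$

*Then $(S,T)$ is a Quillen equivalence, and its total derived functors form an adjoint equivalence of triangulated categories*

$$\mathbf LS:\ \underline{\mathcal G}\simeq\operatorname{Ho}\mathcal U\ \rightleftarrows\ \operatorname{Ho}\mathcal U'\simeq\underline{\mathcal G}'\ :\mathbf RT.$$

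In [DEH], $\mathcal A=\mathcal A'$ is bicomplete, and $\mathcal U,\mathcal U'$ are called $\mathcal U^\pi,\mathcal U^\iota$. A *Sharp–Foxby adjunction* is an adjunction of endofunctors of $\mathcal A$ that restricts to an adjoint equivalence $\mathcal U\rightleftarrows\mathcal U'$ satisfying $(*)$. This restates their axioms (SF1)–(SF6). The model structures in (a) are theirs, since they have the same cofibrations and fibrations. Thus Theorem 1 contains their main result, Theorem A, together with their Theorems 3.7 and 3.9.

### Previous proofs

The work of Dalezios, Estrada and Holm was motivated by a triangle equivalence of Zheng and Huang [ZH]. Their proof has three stages.

1. They verify two complete hereditary cotorsion pairs and apply the Hovey–Gillespie correspondence [Hov, G1]. General results on the homotopy relation then identify the homotopy category. Such model structures are also constructed in [BMPS].
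2. They prove a criterion for Quillen equivalence by analysing the derived unit and counit.
3. They compare standard triangles using the horseshoe lemma for cotorsion pairs (see [Bec, Lemma 1.4.4]) and a three-dimensional pushout diagram.

Parts of this argument can now be quoted from general theory. Quillen adjunctions between hereditary abelian model structures induce triangle functors [DP, Corollary 2.10]. Gillespie's book [G2] develops triangulated homotopy categories and derived functors from cotorsion pairs in exact categories. Another route realizes stable categories as Verdier quotients [Buc, DLW], but this does not supply the Quillen equivalence. These routes move the work into the general theorems being quoted.

### What is new

The proof below uses none of those theorems. It defines weak equivalences by high Ext groups, which makes their formal properties immediate. The Quillen equivalence then follows from the factorization $X\to X\oplus P\to Y$. The comparison of triangles takes one factorization and the five lemma.

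The only outside inputs are elementary homological algebra and category theory, and Happel's triangulation of a stable category, which is needed to state the theorem. Even the classical facts about Gorenstein projectives are proved, in §2. Part (a) is proved in §3 and part (b) in §4.

Section 5, which is not needed for Theorem 1, proves two strengthenings. To my knowledge they are new.

**Theorem 2.** *Every adjoint equivalence $\mathcal U\rightleftarrows\mathcal U'$ satisfies $(*)$.*

**Theorem 3.** *Let $\mathcal A$ be bicomplete with enough projectives and injectives, and let $(S,T)$ be a Sharp–Foxby adjunction on $\mathcal A$. Then the finitistic projective and injective dimensions of $\mathcal A$ are finite. Termwise application of $(S,T)$ gives a Sharp–Foxby adjunction on $\operatorname{Ch}(\mathcal A)$, and on $\operatorname{Rep}(\Gamma,\mathcal A)$ for every quiver $\Gamma$.*

Theorem B of [DEH] is the last assertion under the assumptions that both finitistic dimensions are finite and that $\Gamma$ is left and right rooted.

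**Borrowed ideas.** The material of §2 is classical [AB, Hol]. The lifting and factorization constructions follow [Hov], as does the principle that trivial objects determine weak equivalences. Our weak equivalences are an elementary description of the maps inverted in Buchweitz's singularity category [Buc]. Maps acting invertibly on Ext in a fixed degree are used in [BFSS]. The comparison of shifts in §4 adapts the usual argument for exact functors of Frobenius categories [Hap].

## 2. Gorenstein projective objects

By definition, each $G\in\mathcal G$ satisfies $\operatorname{Ext}^{>0}(G,\mathcal P)=0$ and fits in sequences

$$G^-\rightarrowtail P_G\twoheadrightarrow G,\qquad\qquad \tau_G:\ G\rightarrowtail P^G\twoheadrightarrow G^+$$

with projective middle terms and $G^\pm\in\mathcal G$. Conversely, splicing short exact sequences with a projective resolution gives the following criterion.

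> $(\dagger)$ If $\operatorname{Ext}^{>0}(\mathcal X,\mathcal P)=0$, and every object of the class $\mathcal X$ embeds in a projective with cokernel in $\mathcal X$, then $\mathcal X\subseteq\mathcal G$.

A class is *thick* if it is closed under summands and contains the third term of a short exact sequence whenever it contains the other two.

**Lemma 4.**

1. $\operatorname{Ext}^{>0}(\mathcal G,\mathcal W)=0$ *and* $\mathcal G\cap\mathcal W=\mathcal P$.
2. *$\mathcal G$ is closed under extensions, summands and kernels of epimorphisms.*
3. *Each $X\in\mathcal U$ fits in sequences $W\rightarrowtail G\twoheadrightarrow X$ and $X\rightarrowtail W_1\twoheadrightarrow G_1$ with $W,W_1\in\mathcal W$ and $G,G_1\in\mathcal G$.*
4. *$\mathcal W$ and $\mathcal U$ are thick.*

*Proof.* (1) The vanishing follows by induction on projective dimension. If $G\in\mathcal G\cap\mathcal W$, it makes $\tau_G$ split.

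(2) Let $G\rightarrowtail X\twoheadrightarrow H$ have $G,H\in\mathcal G$. The map $G\to P^G$ extends to $X$, because $\operatorname{Ext}^1(H,P^G)=0$. By the snake lemma, the resulting map $X\to P^G\oplus P^H$ is monic, and its cokernel is an extension of $H^+$ by $G^+$. So $(\dagger)$ applies to the class of such extensions.

If $X\oplus Y=G\in\mathcal G$, then $X\oplus(P^G/X)$ is an extension of $G^+$ by $X\oplus Y$, and hence lies in $\mathcal G$. So $(\dagger)$ applies to the class of summands.

Given $K\rightarrowtail H\twoheadrightarrow G$ with $G,H\in\mathcal G$, pulling back along $P_G\to G$ gives $G^-\rightarrowtail K\oplus P_G\twoheadrightarrow H$. Hence $K\in\mathcal G$.

(3) The first sequence yields the second, namely $X\rightarrowtail P^G/W\twoheadrightarrow G^+$. For the first, use induction on the length of a $\mathcal G$-resolution, the case $X\in\mathcal G$ being trivial. Take $K\rightarrowtail G_0\twoheadrightarrow X$, where $G_0\in\mathcal G$ and $K$ has a shorter resolution. By induction there is a sequence $K\rightarrowtail W_1\twoheadrightarrow G_1$. Pushing out gives $W_1\rightarrowtail G\twoheadrightarrow X$, where $G$ is an extension of $G_1$ by $G_0$.

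(4) An object $W$ lies in $\mathcal W$ exactly when $\operatorname{Ext}^n(W,-)=0$ for all large $n$. So $\mathcal W$ is thick.

For $X\in\mathcal U$, apply the ordinary horseshoe lemma to $W\rightarrowtail G\twoheadrightarrow X$, using a shortest projective resolution of $W$ and any projective resolution of $X$. For $n>\operatorname{pd}W$, it identifies the syzygy $\Omega^nX$ with a syzygy of $G$. By (2),

$$\Omega^nX\in\mathcal G\qquad\text{for }n>\operatorname{pd}W.\tag{2.1}$$

Conversely, an object lies in $\mathcal U$ if one of its syzygies does. If two terms of a short exact sequence lie in $\mathcal U$, the horseshoe lemma gives a short exact sequence of high syzygies with two terms in $\mathcal G$. Its third term lies in $\mathcal U$, by (2) or by the definition of $\mathcal U$. Closure under summands follows from (2) and $\Omega^n(X\oplus Y)=\Omega^nX\oplus\Omega^nY$. ∎

Parts (1) and (2), together with the two defining sequences, show that $\mathcal G$ is a Frobenius category whose projective-injective objects are those of $\mathcal P$.

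## 3. The model structure: proof of Theorem 1(a)

Call a map $f$ in $\mathcal U$ a **weak equivalence** if $\operatorname{Ext}^n_{\mathcal A}(f,-)$ is an isomorphism of functors for all large $n$. In $\mathcal U'$, use $\operatorname{Ext}^n_{\mathcal A'}(-,f)$ instead. We treat $\mathcal U$; everything in this section dualizes to $\mathcal U'$.

The definition, the long exact sequence and the five lemma give, respectively, the following properties.

- **(W1)** Weak equivalences satisfy two-out-of-three and are closed under retracts. Every map between objects of $\mathcal W$ is a weak equivalence.
- **(W2)** A monomorphism is a weak equivalence if and only if its cokernel lies in $\mathcal W$. An epimorphism is a weak equivalence if and only if its kernel lies in $\mathcal W$.
- **(W3)** If two components of a morphism of short exact sequences are weak equivalences, so is the third.

By (W2), the trivial objects are those of $\mathcal W$. Cofibrations and fibrations are closed under retracts, since $\mathcal G$ is closed under summands. Two axioms remain.

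**Factorization.** Given $f:X\to Y$, choose an epimorphism $\pi:P\to Y$ with $P$ projective. Then

$$X\longrightarrow X\oplus P\xrightarrow{\ (f,\pi)\ }Y\tag{3.1}$$

is a trivial cofibration followed by a fibration.

For the other factorization, use Lemma 4(3) to choose a monomorphism $j:X\to W$ with $W\in\mathcal W$. The monomorphism $(f,j):X\to Y\oplus W$ has cokernel $C\in\mathcal U$. Choose an epimorphism $G\to C$ with $G\in\mathcal G$ and kernel in $\mathcal W$. Pulling back gives $X\rightarrowtail E\twoheadrightarrow G$, with $E\in\mathcal U$. Then $f$ is the cofibration $X\to E$ followed by the trivial fibration $E\to Y\oplus W\to Y$.

**Lifting.** Let $i:A\to B$ be a cofibration with cokernel $C$, let $p:X\to Y$ be a fibration with kernel $K$, and suppose $pa=bi$. If $i$ or $p$ is a weak equivalence, then $\operatorname{Ext}^1(C,K)=0$ by (W2) and Lemma 4(1).

Embed $A$ in $D=B\times_YX$ by $(i,a)$. Dividing $K\rightarrowtail D\twoheadrightarrow B$ by $A$ gives $K\rightarrowtail D/A\twoheadrightarrow C$, which splits. So $K$ has a complement in $D$ that contains $A$. This complement is the graph of the required lift $B\to X$.

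**The homotopy category.** Write $\underline{\operatorname{Hom}}$ for maps modulo those that factor through projectives. We need two observations.

**(H1)** *Maps that agree in $\underline{\operatorname{Hom}}(X,Y)$ agree in $\operatorname{Ho}\mathcal U$.*

Let $\alpha:X\to P$ and $\beta:P\to Y$, with $P$ projective. The maps $(1,0),(1,\alpha):X\to X\oplus P$ are sections of the weak equivalence $X\oplus P\to X$, so they agree in $\operatorname{Ho}\mathcal U$. Composing with $(f,\beta)$ identifies $f$ with $f+\beta\alpha$.

**(H2)** *For $G\in\mathcal G$, the functor $\underline{\operatorname{Hom}}(G,-)$ inverts weak equivalences.*

By (3.1), it suffices to treat an epimorphism $p:X\to Y$ with kernel $W\in\mathcal W$. Surjectivity follows from $\operatorname{Ext}^1(G,W)=0$. For injectivity, let $g:G\to X$ be such that $pg=\beta\alpha$ factors through a projective. Lift $\beta$ through $p$ to $\tilde\beta$. Then $g-\tilde\beta\alpha$ lands in $W$, and so extends to $P^G$ because $\operatorname{Ext}^1(G^+,W)=0$. Hence $g$ factors through a projective.

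By (H1), the inclusion induces a functor $J:\underline{\mathcal G}\to\operatorname{Ho}\mathcal U$. Choose weak equivalences $q_X:QX\to X$ with $QX\in\mathcal G$, taking $q_X=1$ when $X\in\mathcal G$. By (H2), each $f:X\to Y$ determines a unique map $Qf$ in $\underline{\mathcal G}$ with $q_Y\circ Qf=fq_X$ in $\underline{\operatorname{Hom}}(QX,Y)$.

This defines an additive functor $Q:\mathcal U\to\underline{\mathcal G}$. It inverts weak equivalences by (H2) and Yoneda's lemma, so it descends to $\operatorname{Ho}\mathcal U$. We have $QJ=1$, and $q:JQ\to1$ is a natural isomorphism by (H1). ∎

## 4. The equivalence: proof of Theorem 1(b)

### Step 1. The Quillen equivalence

By (3.1), (W1) and (W2), every weak equivalence in $\mathcal U$ is a monomorphism with cokernel in $\mathcal W$ followed by an epimorphism with kernel in $\mathcal W$. So $S$ preserves weak equivalences, by $(*)$ and (W2) for $\mathcal U'$. Dually, $T$ preserves them. Being quasi-inverse, the two functors also reflect them.

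The functor $S$ sends cofibrations to monomorphisms, which are the cofibrations of $\mathcal U'$. Hence $S$ is a left Quillen functor. The unit $\eta$ is invertible, so $f:SX\to Y$ is a weak equivalence if and only if its adjunct $Tf\circ\eta_X$ is one. Thus $(S,T)$ is a Quillen equivalence.

Since $S$ and $T$ preserve all weak equivalences, they descend to the homotopy categories, along with their unit and counit. The descended functors are the total derived functors, and they form an adjoint equivalence. In particular they are additive. It remains to treat triangles.

### Step 2. Every short exact sequence in $\mathcal U'$ gives a distinguished triangle

Recall Happel's triangulation of the stable category of a Frobenius category [Hap, Chapter I, §2]. The shift is defined by chosen sequences

$$\sigma_X:\ X\rightarrowtail I_X\twoheadrightarrow\Sigma X$$

with $I_X$ injective. A map $a:X\to X_1$ extends to a morphism $\sigma_X\to\sigma_{X_1}$, whose third component is $\Sigma a$. A sequence $\xi:X\rightarrowtail Y\twoheadrightarrow Z$ has a morphism $\xi\to\sigma_X$ extending $1_X$, whose third component we call $\partial_\xi$. The distinguished triangles are, up to isomorphism, the triangles

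$$\Delta(\xi):\quad X\longrightarrow Y\longrightarrow Z\xrightarrow{\ -\partial_\xi\ }\Sigma X.$$

Make the same definitions for all objects and short exact sequences of $\mathcal U'$. If two morphisms $\xi\to\sigma_{X_1}$ have the same first component, their third components differ by a map through $I_{X_1}$. By (H1), they agree in $\operatorname{Ho}\mathcal U'$. This uniqueness shows that $\Sigma a$ and $\partial_\xi$ are well defined in $\operatorname{Ho}\mathcal U'$, that $\Sigma$ is functorial, and that

$$\partial_{\xi_1}\circ c=\Sigma a\circ\partial_\xi\qquad\text{for every morphism }(a,b,c):\xi\to\xi_1.\tag{4.1}$$

By (W1) and (W3), $\Sigma a$ is invertible when $a$ is a weak equivalence. So $\Sigma$ descends to an endofunctor of $\operatorname{Ho}\mathcal U'$. It extends the shift of $\underline{\mathcal G}'$, and therefore serves as the shift of the transported triangulation.

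Now let $\xi:X\rightarrowtail Y\twoheadrightarrow Z$ be any short exact sequence in $\mathcal U'$. Choose a weak equivalence $c:Z\to Z_1$ with $Z_1\in\mathcal G'$. Factor the composite $Y\to Z_1$ as a weak equivalence $b:Y\to Y_1$ followed by a fibration, with kernel $X_1$. This gives a morphism

$$\begin{array}{rccccc}
\xi:&X&\rightarrowtail&Y&\twoheadrightarrow&Z\\
&\downarrow{\scriptstyle a}&&\downarrow{\scriptstyle b}&&\downarrow{\scriptstyle c}\\
\xi_1:&X_1&\rightarrowtail&Y_1&\twoheadrightarrow&Z_1.
\end{array}$$

Fibrations in $\mathcal U'$ have kernel in $\mathcal G'$, and $\mathcal G'$ is closed under extensions. So $\xi_1$ lies in $\mathcal G'$. By (W3), $a$ is a weak equivalence. By (4.1), $\Delta(\xi)\cong\Delta(\xi_1)$, and hence $\Delta(\xi)$ is distinguished.

### Step 3. The derived functors are triangle functors

The shift of $\underline{\mathcal G}$ is $G\mapsto G^+$, defined by the sequences $\tau_G$. Put

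$$\theta_G=\partial_{S\tau_G}:\ S(G^+)\longrightarrow\Sigma SG.$$

Since $S(P^G)$ and $I_{SG}$ lie in $\mathcal W'$, this map is invertible by (W1) and (W3). For a morphism $(a,b,c):\xi\to\tau_G$ of short exact sequences in $\mathcal G$, equation (4.1) gives

$$\theta_G\circ Sc=\Sigma Sa\circ\partial_{S\xi}.$$

Taking $\xi=\tau_H$ shows that $\theta$ is natural. Taking $a=1$ shows that $(S,\theta)$ sends Happel's triangle of $\xi$ to $\Delta(S\xi)$, which is distinguished by Step 2.

So $\mathbf LS\circ J$ is a triangle functor. As $J$ is a triangle equivalence by definition, $\mathbf LS$ is a triangle equivalence, and hence so is its quasi-inverse $\mathbf RT$. ∎

## 5. Supplements

### Proof of Theorem 2

The short exact sequences in $\mathcal U$ are exactly the kernel–cokernel pairs of the additive category $\mathcal U$. One implication is clear. For the other, let $(i,p)$ be such a pair. Since $i$ is monic in $\mathcal U$, no projective maps nontrivially to its kernel in $\mathcal A$. So $i$ is monic in $\mathcal A$. Its cokernel in $\mathcal A$ lies in $\mathcal U$ by thickness, and therefore is $p$.

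The dual statement holds in $\mathcal U'$. Equivalences preserve kernel–cokernel pairs, so $S$ and $T$ preserve short exact sequences.

Let $P$ be projective. The dual of Lemma 4(3) gives $H\rightarrowtail W\twoheadrightarrow SP$ with $H\in\mathcal G'$ and $W\in\mathcal W'$. Its image under $T$ splits, because $TSP\cong P$. As $T$ is fully faithful, the sequence itself splits, and $SP\in\mathcal W'$. Induction on projective dimension now gives $S\mathcal W\subseteq\mathcal W'$. Dually, $T\mathcal W'\subseteq\mathcal W$. ∎

### Proof of Theorem 3

The hypotheses are self-dual. Products and coproducts in $\mathcal A$ are exact, because there are enough projectives and injectives.

**Finitistic dimensions.** The injective dimensions of the objects $SP$, for $P\in\mathcal P$, have a common bound $d$. Otherwise we could choose $P_n$ with $\operatorname{id}SP_n\ge n$, and then $S(\bigoplus_nP_n)$ would not lie in $\mathcal W'$.

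Applying $T$ to an injective resolution of $SP$ gives an exact sequence

$$0\to P\to TI^0\to\cdots\to TI^d\to0.$$

For $X\in\mathcal U$ and $I$ injective, $\operatorname{Ext}^{>0}(X,TI)=0$, because $\operatorname{Hom}(-,TI)\cong\operatorname{Hom}(S-,I)$ keeps a projective resolution of $X$ exact. Hence $\operatorname{Ext}^{>d}(X,\mathcal P)=0$.

If $X\ne0$ has finite projective dimension $n$, then $\operatorname{Ext}^n(X,-)$ is right exact and nonzero. It is therefore nonzero on a projective, and so $n\le d$. The injective statement is dual.

**Reduction.** Let $\mathcal D$ be $\operatorname{Ch}(\mathcal A)$ or $\operatorname{Rep}(\Gamma,\mathcal A)$. Evaluation $X\mapsto X_v$ at a degree or vertex has an exact left adjoint $f_v$ and an exact right adjoint $g_v$.

- For complexes, $f_vA$ is $A\xrightarrow{1}A$ in degrees $v,v-1$, and $g_v=f_{v+1}$.
- For quivers, $(f_vA)_w$ is a coproduct of copies of $A$ indexed by the paths from $v$ to $w$, and $(g_vA)_w$ is a product indexed by the paths from $w$ to $v$.

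Thus $f_v$ and evaluation preserve projectives. Every object of $\mathcal D$ is a quotient of a projective of the form $\bigoplus_vf_vP_v$, and dually $\mathcal D$ has enough injectives. We claim that

$$X\in\mathcal U(\mathcal D)\iff X_v\in\mathcal U(\mathcal A)\text{ for all }v.\tag{5.1}$$

This claim and its dual show that the termwise adjunction restricts to an adjoint equivalence $\mathcal U(\mathcal D)\rightleftarrows\mathcal U'(\mathcal D)$. Theorem 2 then finishes the proof.

For quivers we use the standard sequence

$$\bigoplus_{\text{arrows }v\to w}f_w(X_v)\ \rightarrowtail\ \bigoplus_vf_v(X_v)\ \twoheadrightarrow\ X.\tag{5.2}$$

It is exact for every quiver. Indeed, at a vertex $u$, the middle term is a sum over the paths ending at $u$, and the left term is the subsum over nontrivial paths. The first map is the restriction of $1-N$, where $N$ applies and deletes the first arrow of a path, and is zero on the trivial path. Each summand is killed by a power of $N$, so $1-N$ is invertible. Its composite with the second map is the projection onto the trivial-path summand $X_u$, which proves exactness.

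**The implication $\Rightarrow$ in (5.1).** For projective $P$, the object $g_vP$ has finite projective dimension. For complexes it is projective. For quivers its terms are products $\prod P\cong T(\prod SP)\in\mathcal W$. These have projective dimension at most $d$, so (5.2) gives $\operatorname{pd}g_vP\le d+1$.

If $C$ is a totally acyclic complex of projectives of $\mathcal D$, then $\operatorname{Hom}(C_v,P)\cong\operatorname{Hom}(C,g_vP)$ is exact by Lemma 4(1). Hence evaluation preserves Gorenstein projectives, and also finite resolutions by them.

**The implication $\Leftarrow$ in (5.1).** By (2.1), all terms of $\Omega^{d+1}X$ lie in $\mathcal G$. So we may assume that all $X_v$ lie in $\mathcal G$.

For quivers, $f_v$ preserves totally acyclic complexes, by adjunction and because evaluation preserves projectives. Coproducts preserve them too. Thus (5.2) is a Gorenstein projective resolution of $X$.

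For complexes, $X$ is itself Gorenstein projective. For modules this is due to Yang and Liu [YL]. In general, apply $(\dagger)$ to the class of complexes with terms in $\mathcal G$. Every projective complex is a summand of some $\bigoplus_vf_{v+1}P_v=\prod_vg_vP_v$, and for $n>0$,

$$\operatorname{Ext}^n\Big(X,\prod_vg_vP_v\Big)\cong\prod_v\operatorname{Ext}^n(X_v,P_v)=0.$$

Embeddings $X_v\to P_v$ into projectives, with cokernels in $\mathcal G$, give an embedding $X\to\prod_vg_vP_v$. In degree $v$ its cokernel is an extension of $P_v/X_v$ by $P_{v-1}$, and so lies in $\mathcal G$. Hence $(\dagger)$ applies. ∎
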